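\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Modl}{\text{--}\mathsf{Mod}}
\newcommand{\Qcoh}{\text{--}\mathsf{Qcoh}}
\newcommand{\adj}{\mathsf{adj}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Db}{\mathbf D^{\mathsf b}}
\newcommand{\bD}{\mathbf D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
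\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Antilocality for flat coverings]
{Antilocality for flat coverings of commutative rings,\\
with filtrations of optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Positselski proved that the right class of a hereditary complete
cotorsion pair of modules or complexes is antilocal in the Zariski
topology when the left class is very local.
We extend this theorem and its dual to flat coverings.
The coverings for which the theorem holds are exactly those that are
descendable in the sense of Mathew, and the optimal length of the
filtration is the index of descendability.
For a Zariski, \'etale, or fppf covering, every object of the right
class is a direct summand of an extension of just two direct sums of
direct images, however many members the covering has.
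For a covering by $d$ principal open subsets, one can also use a
filtration with one quotient from each subset, which lowers the known
bound from $2d$ to the optimal~$d$.
Cotorsion modules are antilocal for all faithfully flat coverings of a
Noetherian ring of finite Krull dimension, but not for faithfully flat
coverings in general.
We also glue complete cotorsion pairs along descendable coverings of
rings and of algebraic stacks.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{}
Localization destroys many useful properties of modules and complexes.
Injectivity, homotopy injectivity, and the cotorsion property are
examples.
Positselski~\cite{Pal} observed that an open covering nevertheless
controls such properties, by means of direct images.
He calls a class \emph{antilocal} if its members over $\Spec R$ are the
direct summands of finitely iterated extensions of direct images of its
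members over the open subsets.

The definition makes sense for any finite family of flat $R$-algebras.
So one can ask for which families antilocality holds, and how many
extensions are needed.
This paper answers both questions.

\subsection{}
The main theorem of~\cite{Pal} (Theorem~4.2 there) concerns hereditary
complete cotorsion pairs $(\sA,\sB)$ in exact categories $\sE$ of
modules or complexes.
Both $\sE$ and $\sA$ are supposed to be \emph{very local}, that is,
Zariski local and stable under direct images from principal open
subsets.
The conclusion is that $\sB$ is antilocal.
For a covering by $d$ subsets, the proof gives a filtration with $d+1$
layers.
One layer is a direct sum of $d$ pieces, so there are $2d$ pieces in all.
Theorem~5.1 of~\cite{Pal} is the dual statement for colocal classes.

The construction comes from~\cite[Chapter~4]{Pcosh}, where it is carried
out on quasi-compact semi-separated schemes.
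It has since been used for modules over sheaves of algebras and on formal
schemes~\cite{Pdom,Pform}.
These versions also deal with open coverings.
The construction modifies an object over one open subset at a time, and
it relies on the identity $R[s^{-1}]\ot_RR[s^{-1}]=R[s^{-1}]$, which has
no counterpart for an \'etale covering.

Beyond open coverings, the closest results known to us are the
constructions of cotorsion pairs for corings and ring extensions
in~\cite[Sections~1.1 and~9.1]{Psemi} and~\cite{Pctrl}.
There the finiteness of the filtrations comes from an assumption of
finite weak dimension or finite resolution dimension.
We impose no such assumption on the rings or on the cotorsion pairs.

\subsection{}
Let $S_1,\dots,S_n$ be flat commutative $R$-algebras, with repetitions
allowed.
Each complex $I_j^\bu=(R\to S_j)$ projects onto~$R$.
We call the sequence \emph{descendable} if the product of the projections
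$$
 I_1^\bu\ot_R\dotsb\ot_RI_n^\bu\rarrow R
$$
is zero in the derived category.
For a constant sequence this is the descendability of Mathew~\cite{Mat},
and the least possible $n$ is the \emph{index} of Bhatt and
Scholze~\cite[Section~11.2]{BS}.

Our first main result, Theorem~\ref{local-thm}, says that for a
descendable sequence one has
$$
 \sB_R=(\sB_{S_1}*\dotsb*\sB_{S_n})^\oplus.
$$
The right-hand side consists of the direct summands of objects with an
$n$-step filtration whose $j$-th quotient lies in~$\sB_{S_j}$.
Neither descent for $\sA$ nor completeness of the cotorsion pair over $R$
is assumed.
Theorem~\ref{colocal-thm} is the dual result.
Theorem~\ref{converse-thm} is the converse: if the formula holds for
homotopy injective complexes of injective modules, then the sequence is
descendable.

\subsection{}
The result is stronger than that of~\cite{Pal} even in the Zariski
topology, under the hypotheses of~\cite{Pal} and no others.
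If $s_1,\dots,s_d$ generate the unit ideal, then the sequence
$R[s_1^{-1}],\dots,R[s_d^{-1}]$ is descendable, so $d$ pieces suffice in
place of~$2d$.
The sequence $(S,S)$ with $S=\prod_jR[s_j^{-1}]$ is descendable too, so
\emph{two} layers suffice in place of~$d+1$.
Both bounds are optimal.

Two layers also suffice for every \'etale or fppf covering
(Corollary~\ref{two-step-cor}).
Over a Noetherian ring of Krull dimension~$e$, any faithfully flat
covering needs at most $e+1$ layers.
On the other hand, the nondescendable ring maps found by
Aoki~\cite{Aoki} and Zelich~\cite{Z1} lead to faithfully flat coverings
for which cotorsion modules are not antilocal at all.

\subsection{}
Two restrictions should be mentioned.
As in~\cite{Pal}, the cotorsion pairs are hereditary.
Also, when $n\ge3$ and the covering is not a Zariski one, we ask that the
ambient category $\sE_R$ be closed under direct sums and kernels of
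epimorphisms, or satisfy the dual condition.
This holds in all the examples in~\cite[Sections~6--7]{Pal}.

\subsection{}
The proof takes place in the bounded derived category of~$\sE_R$.
There, descendability makes every object a direct summand of its \v Cech
complex, which is an iterated extension of $n$ direct images.
We replace each of these $n$ complexes by a single object of the right
class, and check that the retraction survives the replacement.

The replacement step uses standard arguments about weight
decompositions, due to Bondarko~\cite{Bon} and close to the approximation
theory of Auslander and Buchweitz~\cite{AB}.
The converse uses the ghost lemma, as in~\cite{Chr}.
That descendability amounts to generation of the derived category by
direct images in finitely many steps is known~\cite{Mat,HLLP}.
What we add is the passage from this triangulated statement to actual
filtrations inside the classes of a cotorsion pair, with no loss in
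length.
Parts~(a) and~(c) of Theorems~\ref{local-thm} and~\ref{colocal-thm} are
direct adaptations of arguments from~\cite{Pal}.

\section{Preliminaries on Cotorsion Pairs and Derived Categories}

All exact categories below are idempotent-complete.
A class closed under extensions is understood to contain~$0$.
We write $\sX^\oplus$ for the class of direct summands of objects
of~$\sX$.
The classes $\sX^{\perp_1}$ and ${}^{\perp_1}\sX$ are the right and left
orthogonals for $\Ext^1$, and $\sX^{\perp_{\ge1}}$ is the right
orthogonal for all $\Ext^i$ with $i\ge1$.

A \emph{cotorsion pair} in an exact category $\sE$ is a pair of classes
with $\sB=\sA^{\perp_1}$ and $\sA={}^{\perp_1}\sB$.
It is \emph{hereditary} if $\sB=\sA^{\perp_{\ge1}}$.
It is \emph{complete} if each $M\in\sE$ fits into exact sequences
$$
 0\to B'\to A\to M\to0
 \qquad\text{and}\qquad
 0\to M\to B\to A'\to0
$$
with $A,A'\in\sA$ and $B,B'\in\sB$.
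These are called a \emph{special precover} and a \emph{special
preenvelope}.
If an exact functor $\Phi\colon\sE\to\sE'$ has an exact right
adjoint~$\Psi$, then
\begin{equation}\label{adjunction}
 \Ext^i_\sE(M,\Psi N)\simeq\Ext^i_{\sE'}(\Phi M,N)
 \qquad\text{for all }i\ge0;
\end{equation}
see~\cite[Lemma~1.7(a)]{Pal}.

Let $\Db(\sE)$ be the bounded derived category~\cite[Section~10]{Bueh}.
It contains $\sE$ as a full subcategory, and
$\Hom_{\Db(\sE)}(M,N[i])=\Ext^i_\sE(M,N)$ for $M,N\in\sE$ and $i\ge0$
\cite[Section~A.7]{Partin}.
Exact functors induce triangulated functors, for which we keep the same
notation.
Let $\bD^{\ge0}(\sE)\subset\Db(\sE)$ be the class of objects isomorphic to
bounded complexes with no terms in negative cohomological degrees.
The objects of $\sE$ may themselves be complexes of modules.
Their internal grading plays no part in forming $\Db(\sE)$.

For classes $\sX,\sY$ in a triangulated category, $\sX*\sY$ consists of
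the objects $Z$ occurring in distinguished triangles $X\to Z\to Y\to X[1]$
with $X\in\sX$ and $Y\in\sY$.
This operation is associative~\cite[Lemme~1.3.10]{BBD}.
If $\sX_1,\dots,\sX_n\subset\sE$, then $\sX_1*\dotsb*\sX_n$ consists, up
to isomorphism, of the objects $F\in\sE$ with an admissible filtration
$$
 0=F_0\subset F_1\subset\dotsb\subset F_n=F,
 \qquad F_j/F_{j-1}\in\sX_j.
$$
Indeed, every morphism $Y\to X[1]$ with $X,Y\in\sE$ comes from a short
exact sequence in~$\sE$.

For $\sA\subset\sE$, let $\sU(\sA)\subset\Db(\sE)$ be the smallest class
that is closed under extensions and contains $A[-i]$ for all $A\in\sA$ and
$i\ge1$.
Then
\begin{equation}\label{orthogonality}
 \Hom(U,M)=0=\Hom(U,M[1])
 \qquad\text{for }U\in\sU(\sA),\ M\in\sA^{\perp_{\ge1}}.
\end{equation}
The next two lemmas are familiar from the theory of weight
structures~\cite[Section~1.5]{Bon}.

\begin{lem}\label{reordering-lem}
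Let $\sU=\sU(\sA)$ and $\sX_1,\dots,\sX_n\subset\sA^{\perp_{\ge1}}$. Then
$$
 (\sU*\sX_1)*\dotsb*(\sU*\sX_n)\subset\sU*\sX_1*\dotsb*\sX_n.
$$
In particular, the class $\sU*\sA^{\perp_{\ge1}}$ is closed under
extensions.
\end{lem}

\begin{proof}
By~\eqref{orthogonality}, a distinguished triangle $X\to Z\to U\to X[1]$
with $X\in\sX_j$ and $U\in\sU$ splits.
Hence $\sX_j*\sU\subset\sU*\sX_j$.
Use this to move all factors $\sU$ to the left, and then use
$\sU*\sU\subset\sU$.
\end{proof}

\begin{lem}\label{decomposition-lem}
If $(\sA,\sB)$ is a hereditary complete cotorsion pair in $\sE$, then
$\bD^{\ge0}(\sE)\subset\sU(\sA)*\sB$.
\end{lem}

\begin{proof}
The class $\sU(\sA)*\sB$ is closed under extensions by
Lemma~\ref{reordering-lem}.
So it is enough to show that it contains $M[-k]$ for $M\in\sE$ and $k\ge0$.
For $k=0$, a special preenvelope gives a distinguished triangle
$A'[-1]\to M\to B\to A'$.
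For $k\ge1$, a special precover gives a distinguished triangle
$$
 A[-k]\rarrow M[-k]\rarrow B'[-k+1]\rarrow A[-k+1],
$$
and we conclude by induction on~$k$.
\end{proof}

\section{Descendability: First Examples and a Splitting Lemma}
\label{descendability-secn}

Rings and algebras are commutative, and $\ot$ means~$\ot_R$.
The derived category of $R$-modules is denoted by $\bD(R)$.

A \emph{flat covering} of $R$ is a finite sequence of flat $R$-algebras
$S_1,\dots,S_n$ whose product $S$ is faithfully flat.
The $R$-module $S/R$ is then flat.
The map $S_j\to S_j\ot S$ has an $S_j$-linear retraction, given by
projection onto $S_j\ot S_j$ followed by multiplication.
Therefore
\begin{equation}\label{summand}
 S_j\ot(S/R)\text{ is a direct summand of the $S_j$-module }S_j\ot S.
\end{equation}

Let $S_1,\dots,S_n$ be any flat $R$-algebras.
For $\alpha\subset\{1,\dots,n\}$ put $S_\alpha=\bigotimes_{j\in\alpha}S_j$,
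so that $S_\varnothing=R$.
Place $I_j^\bu=(R\to S_j)$ in degrees $0$ and~$1$, and put
$I^\bu=I_1^\bu\ot\dotsb\ot I_n^\bu$.
Thus $I^k=\bigoplus_{|\alpha|=k}S_\alpha$.
Removing $I^0=R$ and renumbering, we obtain the \emph{\v Cech complex}
$$
 C^\bu=\Bigl(\,\bigoplus\nolimits_iS_i\rarrow
 \bigoplus\nolimits_{i<j}S_i\ot S_j\rarrow\dotsb\rarrow
 S_1\ot\dotsb\ot S_n\Bigr)
$$
in degrees $0,\dots,n-1$.
There is a distinguished triangle
$$
 I^\bu\overset\iota\rarrow R\overset\eta\rarrow C^\bu\rarrow I^\bu[1],
$$
where $\iota$ is the product of the projections
$\iota_j\colon I_j^\bu\to R$ and $\eta$ is the coaugmentation.

The summands $S_\alpha$ with $\min\alpha\le j$ form a subcomplex
$F_jC^\bu$.
This gives a termwise split filtration
$0=F_0C^\bu\subset\dotsb\subset F_nC^\bu=C^\bu$ with
\begin{equation}\label{cech-filtration}
 F_jC^\bu/F_{j-1}C^\bu\simeq S_j\ot I_{>j}^\bu,
 \qquad I_{>j}^\bu=I_{j+1}^\bu\ot\dotsb\ot I_n^\bu.
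\end{equation}
The complex $I_{>j}^\bu$ lies in nonnegative degrees, and $I_{>n}^\bu=R$.

We call the sequence $S_1,\dots,S_n$ \emph{descendable} if $\iota=0$ in
$\bD(R)$, or equivalently, if $\eta$ has a retraction in $\bD(R)$.
The condition does not depend on the order of the algebras, and it is
preserved by base change.
A descendable sequence is a flat covering: if $S_j\ot k=0$ for all $j$ and
some residue field $k$ of $R$, then $\iota\ot k$ is the identity of~$k$.

The \emph{index} of a faithfully flat algebra $S$ is the least $m$ for which
the sequence of $m$ copies of $S$ is descendable.
It is infinite if there is no such~$m$.

\begin{ex}\label{zariski-ex}
A \emph{Zariski covering} is a sequence $S_j=R[s_j^{-1}]$, where
$s_1,\dots,s_n$ generate the unit ideal.
Here $S_j\ot I_j^\bu$ is a contractible complex of $S_j$-modules, and hence
so is $S_j\ot I^\bu$.
Thus $I^\bu$ is acyclic and the sequence is descendable.
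The cocycle modules $Z^k$ of $I^\bu$ are flat, by descending induction
on~$k$.
By contractibility, $S_j\ot Z^k$ is a direct summand of the $S_j$-module
$S_j\ot I^k$.
\end{ex}

The following lemma is a variant of Mathew's bounds on the
index~\cite{Mat,Mat2}.

\begin{lem}\label{index-lem}
Let $S$ be a faithfully flat $R$-algebra.
If the $R$-module $S^{\ot m}$ has projective dimension less than~$m$, then
$S$ has index at most~$m$.
\end{lem}

\begin{proof}
Put $G=(S/R)^{\ot m}$.
For $m$ copies of $S$, the complex $I^\bu$ is quasi-isomorphic to $G[-m]$,
so $\iota\in\Ext^m_R(G,R)$.
By~\eqref{summand}, the $S$-module $S\ot G$ is a direct summand of
$S\ot S^{\ot m}$, so its projective dimension is less than~$m$.
Projectivity descends along faithfully flat ring maps~\cite{RG,Pe}.
Applying this to the $(m-1)$-th syzygy of $G$, we find that $G$ has
projective dimension less than~$m$.
Hence $\iota=0$.
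\end{proof}

An $R$-module $P$ is \emph{contraadjusted} if $\Ext^1_R(R[s^{-1}],P)=0$ for
every $s\in R$.
These modules form the right class of a hereditary complete cotorsion pair,
whose left class consists of the \emph{very flat} modules.
Very flat modules are flat and have projective dimension at most~$1$.
They are preserved by tensor products and by extension of
scalars~\cite[Sections~1.1--1.2]{Pcosh}.
By the theorem of Positselski and Sl\'avik~\cite{PSl}, they are also
preserved by restriction of scalars along flat ring maps of finite
presentation.

\begin{ex}\label{index-ex}
A faithfully flat algebra $S$ has index at most~$2$ if it is countably
presented or very flat as an $R$-module.
In either case $S\ot S$ is a flat module with the same property, so it has
projective dimension at most~$1$.
A finitely presented algebra is a countably presented module.
So the product of the algebras in any Zariski, \'etale, or fppf covering has
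index at most~$2$.

If $R$ is Noetherian of Krull dimension~$e$, then all flat $R$-modules have
projective dimension at most~$e$ \cite[Corollaire~II.3.2.7]{RG}.
So every faithfully flat $R$-algebra has index at most $e+1$.
In general the index can be arbitrarily large, or
infinite~\cite{Aoki,Z1,Z2}.
\end{ex}

\begin{lem}\label{very-flat-lem}
If a faithfully flat $R$-algebra $S$ is a very flat $R$-module, then so
is~$S/R$.
\end{lem}

\begin{proof}
The sequence $(S,S)$ is descendable.
So $S/R$ is a direct summand in $\bD(R)$ of the complex $C^\bu\ot(S/R)$, which
lies in degrees $0$ and~$1$.
The terms of this complex are very flat by~\eqref{summand}.
Hence it has no nonzero morphisms to $P[1]$ for contraadjusted~$P$, and
$\Ext^1_R(S/R,P)=0$.
\end{proof}

We will need a retraction of $\eta$ that involves only a restricted supply of
modules.

\begin{lem}\label{splitting-lem}
Let $S_1,\dots,S_n$ be a descendable sequence.
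Let $\sV\subset R\Modl$ be a class that is closed under extensions and direct
summands and contains all the modules $S_\alpha$, including~$R$.
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $n\le2$;
\item[(ii)] the complex $I^\bu$ is acyclic, with cocycle modules in~$\sV$;
\item[(iii)] $\sV$ contains all free modules and is closed under kernels of
epimorphisms.
\end{enumerate}
Then $\eta\colon R\to C^\bu$ has a retraction in $\Db(\sV)$.
\end{lem}

\begin{proof}
In case~(ii), $\eta$ is an isomorphism in $\Db(\sV)$.
In the other cases we show that the map
\begin{equation}\label{comparison}
 \Hom_{\Db(\sV)}(C^\bu,R)\rarrow\Hom_{\bD(R)}(C^\bu,R)
\end{equation}
is bijective.
This suffices, because $R$ has the same endomorphisms in both categories.

In case~(i), each of the two categories provides an exact sequence
\begin{multline*}
 \Hom(C^1,R)\to\Hom(C^0,R)\to\Hom(C^\bu,R)\\
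 \to\Ext^1(C^1,R)\to\Ext^1(C^0,R).
\end{multline*}
The four outer terms agree, since $\sV$ is closed under extensions.
So~\eqref{comparison} is bijective by the five lemma.
In case~(iii), $\sV$ is a resolving subcategory of $R\Modl$.
The functor $\Db(\sV)\to\bD(R)$ is then fully faithful, by the dual
of~\cite[Theorem~12.1]{Kel}.
\end{proof}

\section{Local and Antilocal Classes for Flat Coverings}
\label{local-secn}

Fix a flat covering $S_1,\dots,S_n$ of $R$, and put $S=\prod_jS_j$.
Let $\sK_R$ be either the category of $R$-modules or the category of complexes
of $R$-modules.
Let $\sK_j$ be the corresponding category over~$S_j$.
Restriction of scalars is usually omitted from the notation.

By a \emph{class} $\sL$ we now mean a collection of classes
$\sL_R\subset\sK_R$ and $\sL_j\subset\sK_j$ for $1\le j\le n$.
We transfer the terminology of~\cite{Pal} to the fixed covering.
\begin{description}
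\item[Ascent] $S_j\ot M\in\sL_j$ for all $M\in\sL_R$ and all~$j$.
\item[Descent] If $M\in\sK_R$ and $S_j\ot M\in\sL_j$ for all $j$, then
$M\in\sL_R$.
\item[Direct image condition] Restriction of scalars takes each $\sL_j$
into~$\sL_R$.
\end{description}
The class is \emph{local} if it satisfies the first two conditions, and
\emph{very local} if it satisfies all three.
It is \emph{antilocal} if $\sL_R$ consists exactly of the direct summands of
objects finitely filtered by objects of $\bigcup_j\sL_j$.
It is \emph{strongly antilocal} if $\sL_R$ consists exactly of the direct
summands of objects $\bigoplus_jL_j$ with $L_j\in\sL_j$.

\begin{thm}\label{local-thm}
Let $\sE$ be a very local class such that $\sE_R$ and all $\sE_j$ are closed
under extensions and direct summands.
Let $(\sA_R,\sB_R)$ be a hereditary cotorsion pair in $\sE_R$, and let
$(\sA_j,\sB_j)$ be hereditary complete cotorsion pairs in~$\sE_j$.
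\begin{enumerate}
\item[(a)] If $\sB$ is antilocal, then $\sA$ is local.
\item[(b)] Suppose that the sequence $S_1,\dots,S_n$ is descendable, and that
one of the following holds:
\begin{enumerate}
\item[(i)] $n\le2$;
\item[(ii)] the sequence is a Zariski covering;
\item[(iii)] $\sE_R$ is closed under direct sums and kernels of epimorphisms
in~$\sK_R$.
\end{enumerate}
If $\sA$ satisfies the ascent and direct image conditions, then
\begin{equation}\label{main-formula}
 \sB_R=(\sB_1*\dotsb*\sB_n)^\oplus.
\end{equation}
In particular, $\sB$ is antilocal and $\sA$ is very local.
\item[(c)] If $\sA$ is very local, then $\sA\cap\sB$ is strongly antilocal.
\end{enumerate}
\end{thm}

Parts~(a) and~(c) do not require descendability.

\begin{proof}[Proof of Theorem~\ref{local-thm}(a)]
By~\eqref{adjunction}, an object $M\in\sE_R$ satisfies $S_j\ot M\in\sA_j$ if and
only if $\Ext^1_{\sE_R}(M,B)=0$ for all $B\in\sB_j$.
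By antilocality, $\sB_R$ and $\bigcup_j\sB_j$ have the same left
$\Ext^1$-orthogonal in $\sE_R$, namely~$\sA_R$.
This proves ascent.
It also proves descent, since an object $M\in\sK_R$ with $S_j\ot M\in\sA_j$ for
all $j$ lies in $\sE_R$ by descent for~$\sE$.
\end{proof}

Part~(b) rests on the next proposition.
We state it for abstract exact categories, so that it also applies to opposite
categories and to sheaves.

\begin{prop}\label{main-prop}
For $1\le j\le n$, let $\Phi_j\colon\sE\to\sE_j$ be an exact functor between exact
categories with an exact right adjoint~$\Psi_j$.
Let $(\sA_j,\sB_j)$ be hereditary complete cotorsion pairs in $\sE_j$ such that
$\Phi_i\Psi_j(\sA_j)\subset\sA_i$ for all $i,j$.
Assume that every object of $\sE$ is a direct summand in $\Db(\sE)$ of an object
of the class
$$
 \sT=\Psi_1\bD^{\ge0}(\sE_1)*\dotsb*\Psi_n\bD^{\ge0}(\sE_n).
$$
Define two classes in $\sE$ by
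$$
 \sA'=\{M\mid\Phi_jM\in\sA_j\text{ for all }j\},
 \qquad
 \sB'=(\Psi_1\sB_1*\dotsb*\Psi_n\sB_n)^\oplus.
$$
\begin{enumerate}
\item[(a)] One has $\sB'=\sA^{\perp_{\ge1}}$ for every class $\sA$ with
$\bigcup_j\Psi_j\sA_j\subset\sA\subset\sA'$.
\item[(b)] Suppose also that, for each $M\in\sE$, the adjunction morphism
$M\to\bigoplus_j\Psi_j\Phi_jM$ is an admissible monomorphism, and there is
$M'\in\sE$ with $M\oplus M'\simeq M'$.
Then $(\sA',\sB')$ is a hereditary complete cotorsion pair in~$\sE$.
\end{enumerate}
\end{prop}

\begin{proof}
Part~(a).
Since $\sA\subset\sA'$, formula~\eqref{adjunction} gives
$\Psi_j\sB_j\subset\sA^{\perp_{\ge1}}$.
Hence $\sB'\subset\sA^{\perp_{\ge1}}$.

Put $\sU=\sU(\sA)$.
Since $\Psi_j\sA_j\subset\sA$, the functor $\Psi_j$ takes $\sU(\sA_j)$ into~$\sU$.
So Lemma~\ref{decomposition-lem} gives
$\Psi_j\bD^{\ge0}(\sE_j)\subset\sU*\Psi_j\sB_j$.
By Lemma~\ref{reordering-lem},
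\begin{equation}\label{T-inclusion}
 \sT\subset\sU*\Psi_1\sB_1*\dotsb*\Psi_n\sB_n.
\end{equation}

Let $M\in\sA^{\perp_{\ge1}}$.
Choose $T\in\sT$ and morphisms $i\colon M\to T$ and $r\colon T\to M$ with
$ri=\mathrm{id}_M$.
By~\eqref{T-inclusion}, there is a distinguished triangle
$$
 U\rarrow T\overset f\rarrow F\rarrow U[1]
$$
with $U\in\sU$ and with $F\in\sE$ belonging to $\Psi_1\sB_1*\dotsb*\Psi_n\sB_n$.
We have $\Hom(U,M)=0$ by~\eqref{orthogonality}, so $r=r'f$ for some
$r'\colon F\to M$.
Both $fi$ and $r'$ are morphisms in $\sE$, and $r'fi=\mathrm{id}_M$.
Thus $M\in\sB'$.

Part~(b).
Apply part~(a) to $\sA=\sA'$.
Then $\sB'=(\sA')^{\perp_{\ge1}}$, so $\sB'$ is closed under extensions.
Formula~\eqref{adjunction} shows that ${}^{\perp_1}\sB'=\sA'$.
The class $\sU*\sB'$ is closed under extensions by Lemma~\ref{reordering-lem}, and
it contains $\sT$ by~\eqref{T-inclusion}.
Note also that $\sT[-1]\subset\sT$.

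We obtain special precovers by an Eilenberg swindle.
Given $M\in\sE$, choose $T\in\sT$ having $M'$ as a direct summand.
Then $T\simeq M\oplus T$, so there is a distinguished triangle
$T[-2]\to M[-1]\to T[-1]\to T[-1]$.
Hence $M[-1]\in\sU*\sB'$.
Rotating the corresponding triangle, we get a distinguished triangle
$$
 B\rarrow U[1]\rarrow M\rarrow B[1],
 \qquad B\in\sB',\ U\in\sU.
$$
It comes from an exact sequence $0\to B\to A\to M\to0$ in $\sE$ with
$A\simeq U[1]$.
For every $N\in\sB'$ we have $\Ext^1_\sE(A,N)=\Hom(U,N)=0$.
Thus $A\in\sA'$.

Special preenvelopes now come from Salce's argument~\cite{Sal}.
Choose special preenvelopes $\Phi_jM\to B_j$ in~$\sE_j$.
The composite $M\to\bigoplus_j\Psi_j\Phi_jM\to\bigoplus_j\Psi_jB_j$ is an
admissible monomorphism; let $N$ be its cokernel.
Take a special precover $0\to B\to A\to N\to0$, and let $P$ be the pullback of $A$
and $\bigoplus_j\Psi_jB_j$ over~$N$.
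The exact sequence $0\to B\to P\to\bigoplus_j\Psi_jB_j\to0$ shows that $P\in\sB'$.
So $0\to M\to P\to A\to0$ is a special preenvelope.
It splits when $M\in(\sA')^{\perp_1}$, and therefore $(\sA')^{\perp_1}=\sB'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local-thm}(b)]
Let $\Phi_j=S_j\ot{-}\colon\sE_R\to\sE_j$, and let $\Psi_j$ be restriction of
scalars.
We first show that every $M\in\sE_R$ is a direct summand of an object of~$\sT$.
This step does not involve the cotorsion pairs.

Let $\sV$ be the class of flat $R$-modules $G$ such that $G\ot M\in\sE_R$ for all
$M\in\sE_R$.
It is closed under extensions, direct summands, and tensor products.
It contains $R$, and it contains each $S_j$ by the ascent and direct image
conditions for~$\sE$.
So it contains all~$S_\alpha$.

Each of our conditions implies the corresponding condition of
Lemma~\ref{splitting-lem}.
There is nothing to check for~(i).
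For~(ii), let $Z^k$ be as in Example~\ref{zariski-ex}, and let $M\in\sE_R$.
Then $S_j\ot Z^k\ot M$ is a direct summand of $S_j\ot I^k\ot M\in\sE_j$.
Descent for $\sE$ gives $Z^k\ot M\in\sE_R$, so $Z^k\in\sV$.
For~(iii), free modules lie in $\sV$ because $\sE_R$ is closed under direct sums.
An epimorphism of flat modules has flat kernel, and the resulting short exact
sequence stays exact after tensoring with~$M$.
So $\sV$ is closed under kernels of epimorphisms.

Hence $R$ is a direct summand of $C^\bu$ in $\Db(\sV)$.
For $M\in\sE_R$, the functor ${-}\ot M\colon\sV\to\sE_R$ is exact.
It follows that $M$ is a direct summand of $C^\bu\ot M$ in $\Db(\sE_R)$.
By~\eqref{cech-filtration}, the complex $C^\bu\ot M$ has a termwise split
filtration with quotients $\Psi_j\Phi_j(I_{>j}^\bu\ot M)$.
Here $I_{>j}^\bu\ot M$ is a bounded complex in $\sE_R$ lying in nonnegative degrees.
Thus $C^\bu\ot M\in\sT$.

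The direct image and ascent conditions for $\sA$ say that
$\bigcup_j\Psi_j\sA_j\subset\sA_R\subset\sA'$.
In particular, $\Phi_i\Psi_j(\sA_j)\subset\sA_i$.
Proposition~\ref{main-prop}(a) now gives $\sB_R=\sA_R^{\perp_{\ge1}}=\sB'$, which
is~\eqref{main-formula}.
Since $\sB_R$ is closed under extensions and direct summands, $\sB$ is antilocal.
Descent for $\sA$ follows from part~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local-thm}(c)]
Ascent for $\sA$ and~\eqref{adjunction} give $\sB_j\subset\sB_R$.
So $\sA_j\cap\sB_j\subset\sA_R\cap\sB_R$.

Conversely, let $W\in\sA_R\cap\sB_R$.
Then $S\ot W\in\sA_R$.
By~\eqref{summand}, the object $S_j\ot(S/R)\ot W$ is a direct summand of
$S_j\ot S\ot W\in\sA_j$.
So $(S/R)\ot W\in\sA_R$ by descent.

Choose special preenvelopes $0\to S_j\ot W\to W_j\to A_j\to0$ in~$\sE_j$.
Both end terms lie in $\sA_j$, so $W_j\in\sA_j\cap\sB_j$.
The cokernel of the monomorphism $W\to S\ot W\to\bigoplus_jW_j$ has the subobject
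$(S/R)\ot W$ with quotient $\bigoplus_jA_j$.
Hence this cokernel lies in~$\sA_R$.
As $W\in\sB_R$, the monomorphism splits.
\end{proof}

\begin{cor}\label{two-step-cor}
In the setting of Theorem~\ref{local-thm}, let $\sA$ satisfy the ascent and direct
image conditions.
Suppose that $S=\prod_jS_j$ has index at most~$m$.
If $m\ge3$, assume condition~\textup{(iii)}.
Then $\sB_R$ consists of the direct summands of objects with an $m$-step filtration
whose quotients have the form $\bigoplus_jB_j$ with $B_j\in\sB_j$.

In particular, for any Zariski, \'etale, or fppf covering, an object belongs to
$\sB_R$ if and only if it is a direct summand of the middle term of an exact sequence
$$
 0\rarrow\bigoplus\nolimits_{j=1}^nB'_j\rarrow F\rarrow
 \bigoplus\nolimits_{j=1}^nB''_j\rarrow0,
 \qquad B'_j,B''_j\in\sB_j.
$$
\end{cor}

\begin{proof}
The category of modules or complexes over $S$ is $\prod_j\sK_j$.
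Consider its subcategory $\prod_j\sE_j$, with the hereditary complete cotorsion pair
$(\prod_j\sA_j,\prod_j\sB_j)$.
Theorem~\ref{local-thm}(b) applies to the sequence of $m$ copies of $S$ with these
data.
For the last assertion, use Example~\ref{index-ex}.
\end{proof}

The cotorsion pair over $R$ need not be given in advance.
The next corollary is a version of~\cite[Proposition~4.3]{Pal} for flat coverings.

\begin{cor}\label{gluing-cor}
Let the covering and the class $\sE$ be as in Theorem~\ref{local-thm}\textup{(b)},
and let $\sE_R$ be closed under countable direct sums.
Let $(\sA_j,\sB_j)$ be hereditary complete cotorsion pairs in $\sE_j$ such that
$S_i\ot_RA\in\sA_i$ for all $i,j$ and all $A\in\sA_j$.
Then the classes
$$
 \{M\in\sE_R\mid S_j\ot M\in\sA_j\text{ for all }j\}
 \qquad\text{and}\qquad(\sB_1*\dotsb*\sB_n)^\oplus
$$
form a hereditary complete cotorsion pair in~$\sE_R$.
\end{cor}

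\begin{proof}
We apply Proposition~\ref{main-prop}(b).
The assumption about $\sT$ was checked in the proof of Theorem~\ref{local-thm}(b).
For $M\in\sE_R$ we have $(S/R)\ot M\in\sE_R$, by~\eqref{summand} and descent.
So $M\to S\ot M$ is an admissible monomorphism.
For $M'$ take the direct sum of countably many copies of~$M$.
\end{proof}

\section{Antilocal and Colocal Classes for Flat Coverings}

We keep the notation of Section~\ref{local-secn}.
To make the functors $\Hom_R(S_j,{-})$ exact, we work in one of two settings.
\begin{itemize}
\item The covering is arbitrary, $\sF$ is the class of flat $R$-modules, and
\emph{adjusted} means cotorsion.
\item All $S_j$ are very flat $R$-modules, $\sF$ is the class of very flat
$R$-modules, and \emph{adjusted} means contraadjusted.
\end{itemize}
The second setting includes all fppf coverings, and hence the setting
of~\cite[Theorem~5.1]{Pal}.

In both settings, the adjusted modules form the class
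$\sF^{\perp_1}=\sF^{\perp_{\ge1}}$.
The class $\sF$ is closed under tensor products and kernels of epimorphisms.
It contains $S/R$; in the second setting this is Lemma~\ref{very-flat-lem}.
If $G\in\sF$ and $P$ is adjusted, then $\Hom_R(G,P)$ is adjusted.
Indeed, $\Ext^1_R(G',\Hom_R(G,P))$ embeds into $\Ext^1_R(G'\ot G,P)$
by~\cite[Lemma~1.7(b)]{Pal}, and the latter group vanishes for $G'\in\sF$.

Let $\sK_R^\adj\subset\sK_R$ consist of the adjusted modules, or of the complexes with
adjusted terms.
For a class $\sL$ with $\sL_R\subset\sK_R^\adj$, consider the following conditions.
\begin{description}
\item[Coascent] $\Hom_R(S_j,M)\in\sL_j$ for all $M\in\sL_R$ and all~$j$.
\item[Codescent] If $M\in\sK_R^\adj$ and $\Hom_R(S_j,M)\in\sL_j$ for all $j$, then
$M\in\sL_R$.
\end{description}
The class is \emph{colocal} if it satisfies both.
It is \emph{very colocal} if it also satisfies the direct image condition.

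\begin{thm}\label{colocal-thm}
Let $\sE$ be a very colocal class such that $\sE_R\subset\sK_R^\adj$ and all $\sE_j$
are closed under extensions and direct summands.
Let $(\sA_R,\sB_R)$ be a hereditary cotorsion pair in $\sE_R$, and let $(\sA_j,\sB_j)$
be hereditary complete cotorsion pairs in~$\sE_j$.
\begin{enumerate}
\item[(a)] If $\sA$ is antilocal, then $\sB$ is colocal.
\item[(b)] Suppose that the sequence $S_1,\dots,S_n$ is descendable, and that one of the
following holds:
\begin{enumerate}
\item[(i)] $n\le2$;
\item[(ii)] the sequence is a Zariski covering;
\item[(iii)] $\sE_R$ is closed under products and cokernels of monomorphisms
in~$\sK_R$.
\end{enumerate}
If $\sB$ satisfies the coascent and direct image conditions, then
$$
 \sA_R=(\sA_n*\dotsb*\sA_1)^\oplus.
$$
In particular, $\sA$ is antilocal and $\sB$ is very colocal.
\item[(c)] If $\sB$ is very colocal, then $\sA\cap\sB$ is strongly antilocal.
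\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{colocal-thm}(a)]
Restriction of scalars $\sE_j\to\sE_R$ has the exact right adjoint $\Hom_R(S_j,{-})$.
By~\eqref{adjunction}, an object $M\in\sE_R$ satisfies $\Hom_R(S_j,M)\in\sB_j$ if and
only if $\Ext^1_{\sE_R}(A,M)=0$ for all $A\in\sA_j$.
By antilocality, this holds for all $j$ exactly when $M\in\sB_R$.
Together with codescent for $\sE$, this proves both coascent and codescent for~$\sB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colocal-thm}(b)]
Let $\sV$ be the class of modules $G\in\sF$ such that $\Hom_R(G,M)\in\sE_R$ for all
$M\in\sE_R$.
The functor $\Hom_R({-},M)$ is exact on~$\sF$.
So $\sV$ is closed under extensions, as well as under direct summands and tensor products.
It contains all $S_\alpha$, by the coascent and direct image conditions for~$\sE$.

In case~(ii), the cocycle modules $Z^k$ lie in $\sF$ by descending induction.
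So $\Hom_R(Z^k,M)\in\sK_R^\adj$ for $M\in\sE_R$.
By Example~\ref{zariski-ex}, the object $\Hom_R(S_j,\Hom_R(Z^k,M))$ is a direct summand
of $\Hom_R(S_j,\Hom_R(I^k,M))\in\sE_j$.
Codescent for $\sE$ gives $Z^k\in\sV$.
In case~(iii), closure of $\sE_R$ under products shows that free modules lie in~$\sV$.
Its closure under cokernels of monomorphisms shows that $\sV$ is closed under kernels of
epimorphisms.
Thus Lemma~\ref{splitting-lem} applies in all three cases.

Now pass to opposite categories.
The functor $\Phi_j=\Hom_R(S_j,{-})\colon\sE_R^\op\to\sE_j^\op$ is left adjoint to
restriction of scalars~$\Psi_j$.
The pair $(\sB_j,\sA_j)$ is a hereditary complete cotorsion pair in~$\sE_j^\op$.
For $M\in\sE_R$, apply the exact functor $\Hom_R({-},M)\colon\sV\to\sE_R^\op$ to $\eta$
and its retraction.
This makes $M$ a direct summand of $\Hom_R(C^\bu,M)$ in $\Db(\sE_R^\op)$.
By~\eqref{cech-filtration}, that complex in $\sE_R^\op$ has a termwise split filtration
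with quotients
$$
 \Psi_j\Phi_j\Hom_R(I_{>j}^\bu,M).
$$
As a complex in $\sE_R^\op$, the complex $\Hom_R(I_{>j}^\bu,M)$ lies in nonnegative
degrees.

So Proposition~\ref{main-prop}(a) applies in $\sE_R^\op$, with $\sB_R$ in the role
of~$\sA$.
The required inclusions are the direct image and coascent conditions for~$\sB$.
We obtain $\sA_R=(\sA_1*\dotsb*\sA_n)^\oplus$ in $\sE_R^\op$, which is the stated formula
in~$\sE_R$.
Hence $\sA$ is antilocal, and codescent for $\sB$ follows from part~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colocal-thm}(c)]
Coascent for $\sB$ and~\eqref{adjunction} give $\sA_j\subset\sA_R$.
So $\sA_j\cap\sB_j\subset\sA_R\cap\sB_R$.

Let $W\in\sA_R\cap\sB_R$.
Since $S/R\in\sF$, the map $\Hom_R(S,W)\to W$ is surjective, with kernel
$N=\Hom_R(S/R,W)\in\sK_R^\adj$.
By~\eqref{summand}, the object $\Hom_R(S_j,N)$ is a direct summand of
$\Hom_R(S_j,\Hom_R(S,W))\in\sB_j$.
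So $N\in\sB_R$ by codescent.

Choose special precovers $0\to B_j\to W_j\to\Hom_R(S_j,W)\to0$ in $\sE_j$; then
$W_j\in\sA_j\cap\sB_j$.
The kernel of the epimorphism $\bigoplus_jW_j\to W$ has the subobject $\bigoplus_jB_j$
with quotient $N$, so it lies in~$\sB_R$.
As $W\in\sA_R$, the epimorphism splits.
\end{proof}

\begin{rem}
As in Corollary~\ref{two-step-cor}, one can apply part~(b) to several copies of~$S$.
In the contraadjusted setting, $S$ always has index at most~$2$.
Thus, if $\sB$ satisfies the coascent and direct image conditions, every object of $\sA_R$
is a direct summand of an extension of two objects of the form $\bigoplus_jA_j$ with
$A_j\in\sA_j$.
No further condition on $\sE_R$ is needed for this.
\end{rem}

\section{Necessity of Descendability: Lower Bounds and Counterexamples}

Put $R[\epsilon]=R[x]/(x^2)$.
Fix an injective coresolution $J^\bu$ of the $R$-module~$R$.
It is a homotopy injective complex of injective modules.
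Let $Q=\prod_{k\ge0}J^k$ be the $R[\epsilon]$-module on which $\epsilon$ acts by the
differential of~$J^\bu$.

The $R[\epsilon]$-module $Q$ is cotorsion.
Indeed, it is the inverse limit of its quotients $Q/\prod_{i\ge k}J^i$.
The transition maps are surjective, with kernels $J^k$ annihilated by~$\epsilon$.
These kernels are cotorsion over $R[\epsilon]$, since restriction of scalars preserves
cotorsion modules~\cite[Lemma~1.3.4(a)]{Pcosh}.
A right $\Ext^1$-orthogonal class of modules is closed under such inverse limits, by the
dual Eklof lemma~\cite[Proposition~18]{ET}.

\begin{thm}\label{converse-thm}
For a sequence of flat $R$-algebras $S_1,\dots,S_n$, the following conditions are
equivalent.
\begin{enumerate}
\item The sequence is descendable.
\item Formula~\eqref{main-formula} holds for the classes of homotopy injective complexes of
injective modules over $R$ and the~$S_j$.
\item Formula~\eqref{main-formula} holds for the classes of cotorsion modules over
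$R[\epsilon]$ and the~$S_j[\epsilon]$.
\item The module $Q$ is a direct summand of an $R[\epsilon]$-module with an $n$-step
filtration whose $j$-th quotient comes from an $S_j[\epsilon]$-module.
\item The complex $J^\bu$ is a direct summand of a complex of $R$-modules with an $n$-step
filtration whose $j$-th quotient comes from a complex of $S_j$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) and~(3).
The classes in~(2) and~(3) are right classes of hereditary complete cotorsion
pairs~\cite[Examples~6.5 and~6.2]{Pal}.
The left classes consist of acyclic complexes and of flat modules, respectively.
Both are preserved by extension and restriction of scalars along flat maps.
Descendability is preserved by base change to $R[\epsilon]$.
So Theorem~\ref{local-thm}(b) applies with $\sE=\sK$.

(2)$\Rightarrow$(5) and (3)$\Rightarrow$(4) follow from the properties of $J^\bu$ and $Q$
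noted above.

(4)$\Rightarrow$(5).
For an $R[\epsilon]$-module $N$, let $P^\bu(N)$ be the complex of $R$-modules with $N$ in
every degree and differential~$\epsilon$.
The functor $P^\bu$ is exact, and it takes $S_j[\epsilon]$-modules to complexes of
$S_j$-modules.
The inclusions $J^k\to Q$ and the projections $Q\to J^k$ define morphisms of complexes that
make $J^\bu$ a direct summand of $P^\bu(Q)$.
So it suffices to apply $P^\bu$ to the filtered module in~(4).

(5)$\Rightarrow$(1).
We work in $\bD(R)$.
If $X$ comes from a complex of $S_j$-modules, then $X\to S_j\ot X$ has a retraction, and so
$\iota_j\ot X=0$.

Let $X'\overset u\to X\to X''\to X'[1]$ be a distinguished triangle.
Let $a\colon G\to R$ and $b\colon H\to R$ be morphisms from bounded complexes of flat
modules, with $a\ot X'=0$ and $b\ot X''=0$.
The composite of $b\ot X$ with $X\to X''$ vanishes.
So $b\ot X=ug$ for some $g\colon H\ot X\to X'$.
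Hence
$$
 a\ot b\ot X=(a\ot X)(G\ot u)(G\ot g)=u\,(a\ot X')(G\ot g)=0.
$$
By induction, $\iota\ot X=0$ for the filtered complex $X$ in~(5).
Since $R\simeq J^\bu$ is a direct summand of $X$, we get $\iota=0$.
\end{proof}

\begin{cor}
Let $S$ be a faithfully flat $R$-algebra.
Each of the following holds if and only if $S$ has finite index:
\begin{enumerate}
\item[(a)] homotopy injective complexes of injective modules are antilocal for $R\to S$;
\item[(b)] cotorsion modules are antilocal for $R[\epsilon]\to S[\epsilon]$.
\end{enumerate}
In each case, the least length of filtration that suffices for all objects is the index
of~$S$.
In particular, there are faithfully flat ring maps for which cotorsion modules are not
antilocal.
\end{cor}

\begin{proof}
Apply Theorem~\ref{converse-thm} to constant sequences.
Conditions~(4) and~(5) concern single objects, so antilocality implies one of them for
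some~$n$.
Faithfully flat algebras of infinite index exist by~\cite{Aoki,Z1}.
\end{proof}

\begin{ex}
The two bounds for Zariski coverings cannot be lowered.
The algebra $\mathbb Z[1/2]\times\mathbb Z[1/3]$ has index exactly~$2$ over $\mathbb Z$,
because it has no nonzero additive maps to~$\mathbb Z$.
So two layers are needed in Corollary~\ref{two-step-cor}.
If a covering by $d$ open subsets has no proper subcovering, then a descendable sequence
formed from its members must contain all of them.
So $d$ pieces are needed in~\eqref{main-formula}.
\end{ex}

\begin{rem}
Theorem~\ref{colocal-thm}(b) is sharp in the same sense.
It applies to the category $\sE$ of complexes of cotorsion modules, with $\sA=\sE$ and with
$\sB$ the class of contractible complexes of injective modules.
Since $J^\bu\in\sA_R$, its conclusion in this case implies condition~(5) above.
\end{rem}

\section{Examples of Antilocal Classes over Rings and Stacks}

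\begin{ex}
Let $R\to S$ be faithfully flat of index at most $m$, and take $\sE=\sK$.
Consider the following hereditary complete cotorsion pairs from~\cite[Section~6]{Pal}:
\begin{itemize}
\item flat modules, and cotorsion modules;
\item acyclic complexes, and homotopy injective complexes of injectives;
\item Becker-coacyclic complexes, and all complexes of injectives;
\item acyclic complexes of flat modules with flat cocycles, and all complexes of cotorsion
modules;
\item complexes of flat modules, and Becker-contraacyclic complexes of cotorsion modules.
\end{itemize}
Each left class is preserved by extension and restriction of scalars along $R\to S$.
For coacyclic complexes this follows by adjunction, since both restriction of scalars and
$\Hom_R(S,{-})$ preserve injective modules.
The other cases are immediate.
So each right class is antilocal, with filtrations of length~$m$.
Over a Noetherian ring of Krull dimension $e$, one can take $m=e+1$ for every~$S$.
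This applies, for instance, to the completion of a Noetherian local ring.
\end{ex}

\begin{ex}
Let $R\to S$ be faithfully flat and of finite presentation.
Very flat modules satisfy the ascent and direct image conditions, as recalled in
Section~\ref{descendability-secn}.
Hence every contraadjusted $R$-module is a direct summand of an extension of two
contraadjusted $S$-modules.
Taking $\sE$ to be the class of flat modules, as in~\cite[Example~6.4]{Pal}, gives the same
statement for flat contraadjusted modules.
Theorem~\ref{local-thm}(b) also shows that very flatness satisfies fppf descent over any
commutative ring; compare the descent theorems of~\cite{PSl}.
\end{ex}

\begin{ex}
Let $R\to S$ be faithfully flat of finite index.
Let $\sE$ be the class of complexes of cotorsion modules, with the cotorsion pair
of~\cite[Example~7.9]{Pal}.
Its left class consists of the acyclic complexes in $\sE$, and its right class consists of the
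homotopy injective complexes of injectives.
Both $\sE$ and the right class satisfy the coascent and direct image conditions for flat
maps~\cite[Examples~3.8--3.9]{Pal}.
Codescent for $\sE$ is automatic in the cotorsion setting.

By Theorem~\ref{colocal-thm}(b), acyclic complexes of cotorsion modules are antilocal.
Moreover, a complex $M^\bu$ of cotorsion $R$-modules is a homotopy injective complex of
injectives if and only if $\Hom_R(S,M^\bu)$ is one over~$S$.
For complexes of injectives, Shaul~\cite[Theorem~2.5]{Sh} proved this criterion when $R$ is
Noetherian, with no restriction on the index.
Here $R$ is arbitrary.
\end{ex}

\begin{ex}
Let $X$ be a semi-separated scheme covered by $d$ affine open subschemes.
Take for $\Phi_j$ and $\Psi_j$ the restriction and direct image functors on quasi-coherent
sheaves.
Every quasi-coherent sheaf is quasi-isomorphic to its \v Cech complex, which is filtered as
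in~\eqref{cech-filtration}.
So Proposition~\ref{main-prop} applies to the flat and the very flat cotorsion pairs on the open
subschemes.
Thus the descriptions of cotorsion and contraadjusted sheaves in~\cite[Section~4.1]{Pcosh} hold
with filtrations of length~$d$.
\end{ex}

Finally, let $X$ be a quasi-compact algebraic stack with affine diagonal.
Let $p\colon\Spec S\to X$ be faithfully flat and of finite presentation.
Define the index of $p$ as in Section~\ref{descendability-secn}, using the algebra $p_*\mathcal O$
and the derived category $\bD_{\mathsf{qc}}(X)$.
Hall~\cite{Hall} proved that this index is finite when $X$ has finite cohomological dimension; see
also~\cite{Jiang}.

\begin{cor}
Suppose that $p$ has index at most~$n$.
Let $(\sA_S,\sB_S)$ be a hereditary complete cotorsion pair in $S\Modl$ such that
$p^*p_*\sA_S\subset\sA_S$.
Then the classes
$$
 \{\mathcal M\mid p^*\mathcal M\in\sA_S\}
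 \qquad\text{and}\qquad
 (\,\underbrace{p_*\sB_S*\dotsb*p_*\sB_S}_{n}\,)^\oplus
$$
form a hereditary complete cotorsion pair in $X\Qcoh$.
This applies to the flat and the very flat cotorsion pairs.
In particular, every quasi-coherent sheaf on $X$ is a quotient of one whose pullback to $\Spec S$
is very flat.
\end{cor}

\begin{proof}
The morphism $p$ is flat and affine, so $\Phi_j=p^*$ and $\Psi_j=p_*$ are exact.
Let $C^\bu$ be the \v Cech complex of $n$ copies of $p_*\mathcal O$.
Its terms are flat, so every $\mathcal M\in X\Qcoh$ is a direct summand of
$C^\bu\ot_{\mathcal O_X}\mathcal M$ in $\bD_{\mathsf{qc}}(X)$.
The functor $\Db(X\Qcoh)\to\bD_{\mathsf{qc}}(X)$ is fully faithful for quasi-compact stacks with
affine diagonal~\cite[Theorem~C.1]{HNR}.
So $\mathcal M$ is also a direct summand in $\Db(X\Qcoh)$.
By~\eqref{cech-filtration} and the projection formula,
$C^\bu\ot_{\mathcal O_X}\mathcal M$ belongs to~$\sT$.
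The map $\mathcal M\to p_*p^*\mathcal M$ is injective by faithful flatness, and $X\Qcoh$ has
countable direct sums.
Hence Proposition~\ref{main-prop}(b) applies.

By base change, $p^*p_*\simeq q_{1*}q_2^*$, where $q_1,q_2$ are the projections of
$\Spec S\times_X\Spec S$.
These are flat morphisms of finite presentation between affine schemes.
So $p^*p_*$ preserves flat modules, and it preserves very flat modules by~\cite{PSl}.
\end{proof}

The existence of enough flat sheaves on such stacks is due to Gross~\cite{Gr}, and the flat
cotorsion pair on them was studied by Estrada~\cite{Est}.
In the flat case, the corollary adds the description of the right class.

\begin{thebibliography}{99}

\bibitem{Aoki}
K.~Aoki. On cohomology of locally profinite sets. arXiv:2411.05995.

\bibitem{AB}
M.~Auslander, R.-O.~Buchweitz. The homological theory of maximal Cohen--Macaulay
approximations. \emph{M\'em.\ Soc.\ Math.\ France} \textbf{38}, 1989.

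\bibitem{BBD}
A.~Beilinson, J.~Bernstein, P.~Deligne. Faisceaux pervers.
\emph{Ast\'erisque} \textbf{100}, 1982.

\bibitem{BS}
B.~Bhatt, P.~Scholze. Projectivity of the Witt vector affine Grassmannian.
\emph{Invent.\ Math.} \textbf{209}, 2017.

\bibitem{Bon}
M.~V.~Bondarko. Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences,
and complexes (for motives and in general). \emph{J.~K-Theory} \textbf{6}, 2010.

\bibitem{Bueh}
T.~B\"uhler. Exact categories. \emph{Expo.\ Math.} \textbf{28}, 2010.

\bibitem{Chr}
J.~D.~Christensen. Ideals in triangulated categories: phantoms, ghosts and skeleta.
\emph{Adv.\ Math.} \textbf{136}, 1998.

\bibitem{ET}
P.~C.~Eklof, J.~Trlifaj. How to make Ext vanish.
\emph{Bull.\ London Math.\ Soc.} \textbf{33}, 2001.

\bibitem{Est}
S.~Estrada. The derived category of quasi-coherent sheaves on an Artin stack via model
structures. arXiv:1303.6542.

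\bibitem{Gr}
P.~Gross. Vector bundles as generators on schemes and stacks.
Ph.D.\ thesis, D\"usseldorf, 2010.

\bibitem{Hall}
J.~Hall. Further remarks on derived categories of algebraic stacks. arXiv:2205.09312.

\bibitem{HLLP}
J.~Hall, A.~Lamarche, P.~Lank, F.~Peng. Compact approximation and descent for algebraic stacks.
arXiv:2504.21125.

\bibitem{HNR}
J.~Hall, A.~Neeman, D.~Rydh. One positive and two negative results for derived categories of
algebraic stacks. \emph{J.~Inst.\ Math.\ Jussieu} \textbf{18}, 2019.

\bibitem{Jiang}
A.~Jiang. Descendability of faithfully flat covers of perfect stacks. arXiv:2505.12472.

\bibitem{Kel}
B.~Keller. Derived categories and their uses. In: \emph{Handbook of Algebra}, vol.~1,
North-Holland, 1996.

\bibitem{Mat}
A.~Mathew. The Galois group of a stable homotopy theory. \emph{Adv.\ Math.} \textbf{291}, 2016.

\bibitem{Mat2}
A.~Mathew. Examples of descent up to nilpotence. arXiv:1701.01528.

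\bibitem{Pe}
A.~Perry. Faithfully flat descent for projectivity of modules. arXiv:1011.0038.

\bibitem{Psemi}
L.~Positselski. \emph{Homological algebra of semimodules and semicontramodules}.
Monografie Matematyczne \textbf{70}, Birkh\"auser, 2010.

\bibitem{Partin}
L.~Positselski. Mixed Artin--Tate motives with finite coefficients.
\emph{Moscow Math.~J.} \textbf{11}, 2011.

\bibitem{Pcosh}
L.~Positselski. Contraherent cosheaves on schemes. arXiv:1209.2995.

\bibitem{Pctrl}
L.~Positselski. An explicit self-dual construction of complete cotorsion pairs in the relative
context. \emph{Rend.\ Semin.\ Mat.\ Univ.\ Padova} \textbf{149}, 2023.

\bibitem{Pal}
L.~Positselski. Local, colocal, and antilocal properties of modules and complexes over
commutative rings. arXiv:2212.10163.

\bibitem{Pdom}
L.~Positselski. $\mathcal D$-$\Omega$ duality on the contra side. arXiv:2504.18460.

\bibitem{Pform}
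L.~Positselski. Contraherent cosheaves of contramodules on Noetherian formal schemes.
arXiv:2603.27732.

\bibitem{PSl}
L.~Positselski, A.~Sl\'avik. Flat morphisms of finite presentation are very flat.
\emph{Ann.\ Mat.\ Pura Appl.} \textbf{199}, 2020. arXiv:1708.00846.

\bibitem{RG}
M.~Raynaud, L.~Gruson. Crit\`eres de platitude et de projectivit\'e.
\emph{Invent.\ Math.} \textbf{13}, 1971.

\bibitem{Sal}
L.~Salce. Cotorsion theories for abelian groups. \emph{Symposia Math.} \textbf{23}, 1979.

\bibitem{Sh}
L.~Shaul. K-injective complexes in commutative algebra. arXiv:2610.05884.

\bibitem{Z1}
I.~Zelich. Faithfully flat ring maps are not descendable. arXiv:2405.08124.

\bibitem{Z2}
I.~Zelich. Indivisible sequences and descendability. arXiv:2411.19944.

\end{thebibliography}

\end{document}
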